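\documentclass{iopart}

\newcommand{\qbin}[3]{\left[{#1\atop #2}\right]_{#3}}

\begin{document}

\letter{Exact phase amplification and quantum noise in a nonlinear BEC interferometer}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the many-body dynamics of a two-mode Bose-Einstein condensate that is split and recombined by an exponential ramp of the tunnel coupling. All transition amplitudes between separated and merged wells are found in closed form, for any atom number $N$, interaction, tilt and ramp rate. For large $N$, a phase shift $\Theta$ gives the ground state population $p_0=\Lambda^{-1}\ln[1+(\rme^{\Lambda}-1)\cos^2(\Theta/2)]$, where $\Lambda$ is proportional to the mean field energy and to the ramp time. We also obtain the quantum noise of this amplified signal. A repulsive condensate that starts in the ground state cannot beat shot noise. One that starts in the odd (dark soliton) mode reaches the Heisenberg limit if $\Lambda\gg\ln N$, although adiabatic following would require $\Lambda\gg N$.
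\end{abstract}

%% Introduction

Interferometers with trapped Bose-Einstein condensates (BECs) can now be operated entirely on an atom chip, including the recombination stage that turns a relative phase into an atom number \cite{Berrada}. Atom interactions make this stage nonlinear. Stickney and Zozulya pointed out that the antisymmetric state becomes unstable while two wells merge \cite{Stickney}. Negretti and Henkel found in mean field simulations that this instability sharpens the fringe around a phase shift of $\pi$ and sets a grey soliton in motion \cite{NH}. Phase-dependent excitation has since been observed \cite{Jo} and simulated further \cite{Scott}, and the quantum dynamics of nonlinear splitters has been computed numerically \cite{Pezze,Grond}. To decide what a sharper fringe is worth, one needs its shape and its quantum noise as functions of the interaction and the ramp time.

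In this paper, we obtain both exactly, for two modes whose coupling varies exponentially in time. This problem belongs to the family of integrable Hamiltonians $A+B/t$, whose wave functions are multiple contour integrals \cite{Sinitsyn,Yuzbashyan}. For pairing models in this family, the outcome of a ramp has been evaluated for evolution out of the ground state with small spins \cite{Li,Barik2} and for sectors with a few levels \cite{Barik1,Kattel}. An interferometer requires the whole transition matrix, with its phases, in arbitrary dimension. We start from an integral that Nagoya gave for the quantum Painlev\'e III equation \cite{Nagoya}. Our contribution is to find a contour for each measurement outcome and to connect it exactly to the separated wells. To our knowledge, neither the resulting matrix nor the counting statistics that follow from it have been given before.

%% Model

We describe $N$ atoms in a left and a right well by ($\hbar=1$)
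\begin{equation}
H(t)=\chi J_z^2+\varepsilon J_z-K(t)J_x,\qquad K(t)=K_0\,\rme^{|t|/T},
\label{H}
\end{equation}
where $J_z=(a_L^\dagger a_L-a_R^\dagger a_R)/2$ and $J_x=(a_L^\dagger a_R+a_R^\dagger a_L)/2$. The interaction $\chi$ is positive for repulsion, and $\varepsilon$ is a tilt. An exponential ramp is the usual model for a barrier that changes steadily \cite{Grond,Javanainen}. The phase imprint $\rme^{-\rmi\Theta J_z}$ is applied at $t=0$. We abbreviate
\[
\fl \kappa=\chi T,\quad \eta=\varepsilon T,\quad \nu=\pi\kappa,\quad Q=\rme^{\nu},\quad b=\rme^{\pi\eta/2},\quad \Lambda=\nu N=\pi\chi NT .
\]
We take $\chi\neq0$; the ideal gas follows by continuity. The Fock state $|n\rangle$ has $n$ atoms on the left, $\bar n=N-n$ on the right, and $J_z=m=n-N/2$. In the variable $s=KT$, recombination starts at $s_0=K_0T$ and obeys
\begin{equation}
\rmi s\,\partial_s\Psi=(D-sJ_x)\Psi,\qquad D=\kappa J_z^2+\eta J_z .
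\label{schr}
\end{equation}

The output signal is the number $N/2-J_x$ of atoms in the odd mode. Heisenberg operators satisfy $\partial_s(D/s-J_x)=-D/s^2$, that is
\begin{equation}
J_x(s)-J_x(s_1)=\frac{D(s)}{s}-\frac{D(s_1)}{s_1}+\int_{s_1}^{s}\frac{D(s')}{s'^2}\,\rmd s' .
\label{energy}
\end{equation}
Hence the limit $\hat n_1=N/2-J_x(\infty)$ exists, and it has the simple eigenvalues $d=0,\dots,N$. Stopping the ramp at $K=K_1$ changes $\hat n_1/N$ by at most $(|\chi|N/4+|\varepsilon|)/K_1$ in norm. The populations considered in \cite{NH} correspond to $p_1=\langle\hat n_1\rangle/N$ and $p_0=1-p_1$.

%% Main result

Our central result is that the state at $t=0$ which yields the outcome $d$ with certainty is
\begin{equation}
V\sum_{n=0}^N\rme^{\rmi\vartheta_n}O_{dn}|n\rangle,\qquad O_{dn}=\sqrt{w_n/h_d}\;g_d(n).
\label{main}
\end{equation}
Here $V$ is a unitary that is independent of $d$ and satisfies $\|V-1\|\le Ns_0/2$, so it drops out for well separated wells. The real orthogonal matrix $O$ is given by
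\begin{eqnarray}
\fl G_n(z)=\sum_{d=0}^N g_d(n)z^d=\prod_{r=0}^{n-1}(1+bQ^rz)\prod_{r=0}^{\bar n-1}(1-Q^rz/b),
\label{gen}\\
\fl h_d=Q^{d(d-1)/2}\qbin{N}{d}{Q},\qquad \frac{w_{n+1}}{w_n}=\frac{A_n}{C_{n+1}},\qquad \sum_n w_n=1,
\label{weights}\\
\fl A_n=\frac{(1-Q^{-\bar n})(1+b^2Q^{-\bar n})}{(1+b^2Q^{2m})(1+b^2Q^{2m+1})},\qquad
C_n=\frac{(1-Q^{-n})(1+b^{-2}Q^{-n})}{(1+b^{-2}Q^{-2m})(1+b^{-2}Q^{1-2m})},
\label{AC}
\end{eqnarray}
with the Gaussian binomial $\qbin{n}{l}{Q}=\prod_{r=1}^{l}(Q^{n-r+1}-1)/(Q^r-1)$. The phases are
\begin{eqnarray}
\vartheta_n=(\kappa m^2+\eta m)\ln(4/s_0)+\arg\left[Z_n(\eta)Z_{\bar n}(-\eta)\right],
\label{phases}\\
Z_n(\eta)=\prod_{r=1}^{n}\Gamma\!\left(1-\frac{\rmi\kappa r}{2}\right)\Gamma\!\left(\frac{1+\rmi\eta+\rmi\kappa(2n-N-r)}{2}\right).
\nonumber
\end{eqnarray}
The $g_d$ are dual $q$-Krawtchouk polynomials \cite{Koekoek}, which are matrix elements for the quantum group $SU_q(2)$ \cite{Koornwinder}. The interacting recombiner is thus a $q$-deformed beam splitter. Quantum groups are known to govern the monodromy of equations like (\ref{schr}) \cite{Xu}, and $q$-deformed statistics occur in the driven Tavis-Cummings model \cite{Sun}, but we do not need those results.

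For a symmetric interferometer fed with the ground state, we show below that (\ref{main}) leads to the fringe
\begin{equation}
p_0(\Theta)=\frac1\Lambda\ln\left[1+(\rme^{\Lambda}-1)\cos^2\frac\Theta2\right]
\qquad(N\to\infty,\ \Lambda\ \mbox{fixed}).
\label{fringe}
\end{equation}
It reduces to $\cos^2(\Theta/2)$ for the ideal gas. Near $\Theta=\pi$ one has $p_0\simeq\mathcal{G}^2(\Theta-\pi)^2/4$. The amplitude gain $\mathcal{G}$ and the steepest slope are
\begin{equation}
\mathcal{G}=\sqrt{\frac{\rme^\Lambda-1}{\Lambda}},\qquad
\max_\Theta|p_0'|=\frac{\sinh(\Lambda/2)}{\Lambda},
\label{gain}
\end{equation}
the latter being reached at $\tan^2(\Theta/2)=\rme^{\Lambda}$. The dipole amplitude of a two-mode order parameter is proportional to $\sqrt{p_0p_1}$, so its response near $\pi$ is also multiplied by $\mathcal{G}$. For large $\Lambda$, the steepest points lie only about $2\rme^{-\Lambda/2}$ from $\pi$. This sets the scale of the phase jitter that can be tolerated, in line with the fragility reported in \cite{NH}.

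%% Derivation: integral solution

To derive (\ref{main}), we introduce two paths in the complex plane, parametrized by real $u$,
\[
\fl \mathcal{C}_0:\ \theta=u+\rmi\arctan\sinh u,\qquad
\mathcal{C}_1:\ \theta=u+\rmi\pi-\rmi\arctan\sinh u .
\]
On them, $\cosh\theta=\pm1+\rmi\sinh u\tanh u$. We place $N-d$ variables on $\mathcal{C}_0$ and $d$ variables on $\mathcal{C}_1$, ordered by $u$ on each path, and define
\begin{eqnarray}
\fl \Psi_d(s)=(s/4)^{N/2-\rmi\kappa N^2/4}\int\rmd^N\theta\;W\,\Pi,\qquad
W=\prod_{\rm pairs}S_{ij}^{-\rmi\kappa}\prod_i\rme^{\rmi(s\cosh\theta_i+\eta\theta_i)/2},
\label{integral}\\
\fl \Pi=\prod_i\varphi_i\,|{\rm vac}\rangle,\qquad
\varphi_i=\rme^{\theta_i/2}a_L^\dagger+\rme^{-\theta_i/2}a_R^\dagger .
\nonumber
\end{eqnarray}
For two variables on the same path with $u_j>u_i$, we set $S_{ij}=2\sinh[(\theta_j-\theta_i)/2]$. For $\theta_i\in\mathcal{C}_0$ and $\theta_j\in\mathcal{C}_1$, we set $S_{ij}=-2\rmi\sinh[(\theta_j-\theta_i)/2]$. In both cases ${\rm Re}\,S_{ij}>0$, and we take the principal branch of the power. Then $|S_{ij}^{-\rmi\kappa}|\le\rme^{|\nu|/2}$, so the integral and its $s$-derivative converge absolutely for $s>0$.

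With $\partial_i=\partial/\partial\theta_i$, the vector $\Pi$ satisfies
\begin{eqnarray}
\fl \partial_i^2\Pi=\frac14\Pi,\qquad \sum_i\partial_i\Pi=J_z\Pi,\qquad
\sum_i\sinh\theta_i\,\partial_i\Pi=\Big(\frac12\sum_i\cosh\theta_i-J_x\Big)\Pi,
\nonumber\\
\fl \sum_{i<j}\coth\frac{\theta_i-\theta_j}{2}\,(\partial_i-\partial_j)\Pi=\Big(\frac{N^2}{4}-J_z^2\Big)\Pi .
\label{ident}
\end{eqnarray}
The last identity is the sum over pairs of $\coth[(\theta_i-\theta_j)/2]\,(\varphi_i'\varphi_j-\varphi_i\varphi_j')=\varphi_i\varphi_j/2-2\varphi_i'\varphi_j'$. Now the integral of $\sum_i\partial_i(W\partial_i\Pi)$ vanishes. Indeed, the integrand decays at infinity, and there is no flux through a face $\theta_i=\theta_j$ because $W$ is bounded and $(\partial_i-\partial_j)\Pi$ vanishes there. Inserting
\[
\partial_i\ln W=\frac{\rmi}{2}\Big[s\sinh\theta_i+\eta-\kappa\sum_{j\ne i}\coth\frac{\theta_i-\theta_j}{2}\Big]
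\]
and using (\ref{ident}), we get
\[
\Big[s\partial_s+\frac N2-\frac{\rmi\kappa N^2}{4}+\rmi(D-sJ_x)\Big]\int\rmd^N\theta\;W\,\Pi=0 .
\]
Thus $\Psi_d$ solves (\ref{schr}).

The paths have been chosen to select the outcome. At $u=0$, the operator $\varphi_i$ creates an even atom on $\mathcal{C}_0$ and an odd atom on $\mathcal{C}_1$. The norm of $(N/2-J_x-d)\Pi$ is therefore bounded by a constant times $\sum_i|u_i|\prod_j\rme^{|u_j|/2}$. Since $\sinh u\tanh u\ge u^2$, it follows that $(N/2-J_x-d)\Psi_d(s)=O(s^{-1/2})$ as $s\to\infty$. In other words, $\hat n_1\Psi_d(s_0)=d\,\Psi_d(s_0)$.

%% Derivation: separated wells

We turn to small $s$. For any solution of (\ref{schr}), the vector $s^{\rmi D}\Psi(s)$ evolves unitarily with a generator of norm $N/2$. It has a limit at $s=0$, and the evolution from $0$ to $s_0$ produces the factor $V$ in (\ref{main}) with the stated bound.

To compute this limit, we expand $\Pi$ and say that a variable is of type $L$ or $R$ according to the creation operator it carries. The component along $|n\rangle$ has $n$ variables of type $L$. We substitute $u=\pm\ln(4x/s)$, with the upper sign for type $L$. Then $(s/4)^{1/2}|\rme^{\pm\theta/2}|=x^{1/2}$ and $|\rme^{\rmi s\cosh\theta/2}|\le\rme^{s/2-x}$. The integrand is dominated by a multiple of $\prod_i x_i^{-1/2}\rme^{-x_i}$, so the limit can be taken under the integral.

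As $s\to0$, ${\rm Im}\,\theta$ tends to $\pi/2$ for type $L$ on both paths. For type $R$, it tends to $-\pi/2$ on $\mathcal{C}_0$ and to $3\pi/2$ on $\mathcal{C}_1$. The ordering forces type $R$ to precede type $L$ on each path. The surviving terms are thus labelled by the numbers $l$ and $\bar l=d-l$ of variables of type $L$ and $R$ on $\mathcal{C}_1$. They consist of the following factors.
\begin{enumerate}
\item Each variable gives $\rme^{\rmi\pi/4}b^{\mp1/2}(4/s)^{\pm\rmi\eta/2}x^{(1\pm\rmi\eta)/2}\rme^{-x}\,\rmd x/x$, with an extra $-b^{-2}$ for type $R$ on $\mathcal{C}_1$.
\item A pair of unlike types gives $[(4/s)\sqrt{xx'}\,]^{-\rmi\kappa}$. This is multiplied by $Q^{1/2}$ if both variables lie on $\mathcal{C}_0$, and by $Q^{-1/2}$ if both lie on $\mathcal{C}_1$, because $\arg S_{ij}\to\pm\pi/2$ in these two cases. Otherwise $\arg S_{ij}\to0$.
\item A pair of like types gives $(|x-x'|/\sqrt{xx'}\,)^{-\rmi\kappa}$. If the variables lie on different paths, this is multiplied by $Q^{\pm1/2}$, where the sign changes with the order of $x$ and $x'$.
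\end{enumerate}
The powers of $s$, including the prefactor of (\ref{integral}), combine to $(4/s)^{\rmi(\kappa m^2+\eta m)}$.

Apart from the factors $Q^{\pm1/2}$ in (iii), the integrand is symmetric in the variables of each type. All interleavings of the two paths therefore give the same ordered integral. For type $L$, their factors add up to $Q^{-l(n-l)/2}\qbin{n}{l}{Q}$, since the Gaussian binomial counts interleavings by inversions. The same holds for type $R$. Collecting all factors that depend on $l$, we find
\begin{eqnarray}
\fl \sum_{l+\bar l=d}\qbin{n}{l}{Q}\qbin{\bar n}{\bar l}{Q}(-b^{-2})^{\bar l}\,
Q^{[(n-l)(\bar n-\bar l)-l\bar l-l(n-l)-\bar l(\bar n-\bar l)]/2}
\nonumber\\
=b^{-d}\,Q^{[n\bar n-(N-1)d]/2}\,g_d(n).
\label{lsum}
\end{eqnarray}
Here we used that the bracket in the first exponent equals $n\bar n-(N-1)d+l(l-1)+\bar l(\bar l-1)$, together with the $q$-binomial theorem $\prod_{r=0}^{n-1}(1+Q^rz)=\sum_lQ^{l(l-1)/2}\qbin{n}{l}{Q}z^l$.

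The ordered integral is the Laguerre form of Selberg's integral \cite{Selberg}. For ${\rm Re}\,\alpha>0$ and ${\rm Re}\,\gamma\ge0$, it reads
\[
\fl \int_{0<x_1<\dots<x_n}\prod_{i<j}(x_j-x_i)^{2\gamma}\prod_i x_i^{\alpha-1}\rme^{-x_i}\rmd x_i
=\prod_{r=1}^n\frac{\Gamma(\alpha+(r-1)\gamma)\,\Gamma(1+r\gamma)}{r\,\Gamma(1+\gamma)} .
\]
For type $L$ we have $\gamma=-\rmi\kappa/2$ and $\alpha=[1+\rmi\eta+\rmi\kappa(n-\bar n-1)]/2$. Type $R$ follows from $n\leftrightarrow\bar n$, $\eta\to-\eta$. Up to a nonzero factor independent of $n$, we arrive at
\begin{equation}
\fl \lim_{s\to0}\langle n|s^{\rmi D}\Psi_d(s)\rangle=R_n\,g_d(n),\qquad
R_n=4^{\rmi(\kappa m^2+\eta m)}\,b^{-m}Q^{n\bar n/2}\,\frac{Z_n(\eta)Z_{\bar n}(-\eta)}{\sqrt{n!\,\bar n!}} .
\label{limit}
\end{equation}
No $\Psi_d$ vanishes, because $R_Ng_d(N)\neq0$. These vectors belong to different eigenvalues of $\hat n_1$, so they are orthogonal. This proves (\ref{main}) and (\ref{phases}) with $w_n\propto|R_n|^2$ and $h_d=\sum_nw_ng_d(n)^2$.

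%% Input-output relations

The explicit weights (\ref{weights}) follow from two recurrences, which are also the input-output relations of the recombiner. The first one is
\begin{equation}
G_n(z/Q)=A_nG_{n+1}(z)+(1-A_n-C_n)G_n(z)+C_nG_{n-1}(z).
\label{recn}
\end{equation}
To verify it, divide by $G_n(z)/[(1+bQ^{n-1}z)(1-Q^{\bar n-1}z/b)]$ and note that $C_0=A_N=0$. Both sides become quadratic polynomials, which agree at $z=0$, $bQ^{1-\bar n}$ and $-Q^{1-n}/b$. Equation (\ref{recn}) shows that $X=O^{\rm T}{\rm diag}(Q^{-d})\,O$ is tridiagonal, with $X_{n,n+1}=A_n\sqrt{w_n/w_{n+1}}$ and $X_{n+1,n}=C_{n+1}\sqrt{w_{n+1}/w_n}$. The symmetry of $X$ gives the ratio $w_{n+1}/w_n$ in (\ref{weights}), and
\begin{equation}
X_{nn}=1-A_n-C_n,\qquad X_{n,n+1}={\rm sgn}(\chi)\sqrt{A_nC_{n+1}} .
\label{X}
\end{equation}
This is the matrix of $\rme^{-\nu\hat n_1}$ in the basis $V\rme^{\rmi\vartheta_n}|n\rangle$. For separated wells and any input state, the mean of the \emph{exponential} of the output number is thus an exact sinusoid in $\Theta$. This is the origin of the logarithm in (\ref{fringe}).

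The second recurrence is the coefficient of $z^{d+1}$ in $(1+bz)(1-z/b)G_n(Qz)=(1+bQ^nz)(1-Q^{\bar n}z/b)G_n(z)$:
\begin{equation}
\fl 2Q^{N/2}\sinh\Big(\nu m+\frac{\pi\eta}{2}\Big)g_d
=(Q^{d+1}-1)g_{d+1}+(b-b^{-1})Q^dg_d+(Q^N-Q^{d-1})g_{d-1}.
\label{recd}
\end{equation}
Orthogonality now gives $(Q^{d+1}-1)h_{d+1}=(Q^N-Q^d)h_d$ with $h_0=1$, which completes the proof of (\ref{main})--(\ref{phases}). As a check, the reflection formula for $\Gamma$ applied to (\ref{limit}) gives the same ratio $w_{n+1}/w_n$. Moreover, $w_1=1/(1+\rme^{\pi\eta})$ for $N=1$, and $w_0+w_2=1/(1+\rme^{\pi\kappa})$ for $N=2$, $\eta=0$. Both are Demkov's two-level probability \cite{Demkov}.

%% The complete interferometer

The splitting stage needs no further calculation. The Hamiltonian is real, so by time reversal a state with $d$ odd atoms at $t=-\infty$ arrives at $t=0$ as the complex conjugate of (\ref{main}). We allow a different interaction $\chi_{\rm s}$ during splitting and mark the corresponding quantities by ${\rm s}$. Up to $O(Ns_0)$, the counting statistics of the whole interferometer are
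\begin{equation}
P(d\to d')=\Big|\sum_nO_{d'n}\,O^{\rm s}_{dn}\,\rme^{-\rmi(\vartheta_n+\vartheta_n^{\rm s}+m\Theta)}\Big|^2 .
\label{full}
\end{equation}
From now on we set $\varepsilon=0$. Equations (\ref{gen})--(\ref{AC}) then give the number distributions after splitting the even and the odd condensate,
\begin{equation}
\fl O_{0n}^2=w_n\propto\qbin{N}{n}{Q^{-2}}Q^{-2m^2}\cosh\nu m,\qquad
O_{Nn}^2\propto\qbin{N}{n}{Q^{-2}}\cosh\nu m .
\label{dist}
\end{equation}

No measurement on the split state has a phase error below $F^{-1/2}$, where $F=4\langle J_z^2\rangle$ is the quantum Fisher information \cite{Braunstein}; we evaluate it for $s_0\to0$. For the input $d$, equation (\ref{recd}) yields the sum rule
\begin{equation}
\fl 4\sinh^2\frac{\nu\sqrt F}{2}\le\langle4\sinh^2\nu J_z\rangle=\beta_d^2+\beta_{d+1}^2,\qquad
\beta_d^2=(Q^d-1)(1-Q^{d-1-N}),
\label{sumrule}
\end{equation}
where the inequality is Jensen's, applied to $J_z^2$. For $d=0$ and $\nu>0$, we have $\beta_1^2\le4N\sinh^2(\nu/2)\le4\sinh^2(\nu\sqrt N/2)$, and hence $F\le N$. In this model, the protocol of \cite{NH} therefore never beats shot noise, however large the gain. Its benefit is the suppression of detection noise, as we show next.

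%% Large atom numbers: fringe and noise

Let $N\to\infty$ at fixed $\Lambda$ and $\Lambda_{\rm s}$, with the ground state as input. We take $s_0=N^{-3}$, so that $V$ changes $\hat n_1/N$ by $O(N^{-2})$ and the slope of the fringe by $O(N^{-1})$. The matrix $X$ acts on the vector $f_n=\sqrt{w^{\rm s}_n}\,\rme^{-\rmi(\vartheta_n+\vartheta^{\rm s}_n+m\Theta)}$. With $k=m+1/2$ and $M=(N+1)/2$, equations (\ref{dist}) and (\ref{phases}) and the duplication formula for $\Gamma$ give
\begin{eqnarray}
\fl \ln\frac{w_{n+1}}{w_n}=-\int_{M-k}^{M+k}\frac{2\nu\,\rmd x}{1-\rme^{-2\nu x}}+\ln\frac{\cosh\nu(m+1)}{\cosh\nu m},
\label{wstep}\\
\fl \vartheta_{n+1}-\vartheta_n=2\kappa k\ln\frac{8}{s_0}+\arg\frac{\Gamma(1-\rmi\kappa(M+k))}{\Gamma(1-\rmi\kappa(M-k))}
\nonumber\\
+\arg\left[\Gamma(1/2+\rmi\kappa m)\,\Gamma(1/2+\rmi\kappa k)^2\,\Gamma(1/2+\rmi\kappa(m+1))\right].
\label{phstep}
\end{eqnarray}
The integrand in (\ref{wstep}) exceeds a positive constant times $1/N$, and the last term is $O(|k|/N^2)$. So $w^{\rm s}_n$ has Gaussian tails, and the range $|m|>N^{3/5}$ contributes less than any power of $1/N$. In the remaining range, (\ref{wstep}) for the splitter equals $-4m/F_0+O(1/N)$, and (\ref{phstep}) equals $2\kappa k\lambda+O(1/N)$, where
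\begin{equation}
\fl F_0=N\,\frac{1-\rme^{-\Lambda_{\rm s}}}{\Lambda_{\rm s}},\qquad
\lambda=-\ln(2s_0)-2\gamma_{\rm E}-{\rm Re}\,\psi\Big(1+\frac{\rmi\Lambda}{2\pi}\Big).
\label{F0}
\end{equation}
Here $\psi$ is the digamma function and $\gamma_{\rm E}$ is Euler's constant. In particular, $w^{\rm s}_n$ is asymptotically Gaussian and $F/F_0\to1$. For $\Lambda_{\rm s}\gg1$, this gives $\langle J_z^2\rangle=1/(4\pi\chi_{\rm s}T)$, the scaling known from freeze-out arguments \cite{Javanainen,Leggett}.

Let $\zeta=\kappa\lambda+\kappa_{\rm s}\lambda_{\rm s}$ and $B=1/F_0+\rmi\zeta$, which is $O(N^{-1}\ln N)$. For $|m|\le N^{3/5}$, we have found
\[
f_{n\pm1}=\rme^{\mp\rmi\Theta}\left[1\mp2mB+O(N^{-7/10})\right]f_n .
\]
Up to $O(1/N)$, the coefficients $A_n$ and $C_n$ are the values of one smooth function at $m/N$ and $-m/N$. Its value at zero is $a=(1-\rme^{-\Lambda})/4$. The terms linear in $m$ cancel in (\ref{X}), so that $X_{nn}=1-2a$ and $X_{n,n+1}=a$ up to $O(N^{-4/5})$. Therefore, in norm,
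\begin{equation}
\fl (X-v)f=-2\rmi v'BJ_zf+O(N^{-7/10}),\qquad v(\Theta)=1-2a(1-\cos\Theta).
\label{Xf}
\end{equation}
Since $X$ and $[X,J_z]$ are bounded uniformly in $N$, a second application gives $(X-v)^2f=O(N^{-7/10})$. Both $v$ and the spectrum of $X$ lie between $1$ and $\rme^{-\Lambda}$. We can thus expand $\hat n_1/N=-\Lambda^{-1}\ln X$ to first order around $v$, with an error bounded by a multiple of $(X-v)^2$. This gives $p_1\to-\Lambda^{-1}\ln v$, which is (\ref{fringe}). It also gives the standard deviation $|p_0'|\,|B|\sqrt F+O(N^{-7/10})$ for $\hat n_1/N$.

The slope of the fringe converges as well. Indeed, $\rme^{\rmi\Theta J_z}X\rme^{-\rmi\Theta J_z}$ has uniformly bounded $\Theta$-derivatives because $X$ is tridiagonal. By Cauchy's formula for $\ln X$, the second derivative of $\langle\hat n_1\rangle/N$ is then bounded uniformly in $N$.

If the detector adds independent noise of $\sigma$ atoms (rms), the phase error for fixed $0<\Theta<\pi$ is consequently
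\begin{equation}
\fl (\Delta\Theta)^2\equiv\frac{{\rm Var}\,\hat n_1+\sigma^2}{(\partial_\Theta\langle\hat n_1\rangle)^2}
=\left[\frac1{F_0}+\zeta^2F_0+\frac{\sigma^2}{N^2p_0'(\Theta)^2}\right](1+o(1)).
\label{error}
\end{equation}
The three terms are the quantum limit, phase diffusion and detection noise. By (\ref{gain}), the last one can be made exponentially small in $\Lambda$. If the interaction is attractive during splitting, $\chi_{\rm s}=-\chi$, then $\zeta=0$ and $F_0=N\mathcal{G}^2$. At the steepest point of the fringe we get
\begin{equation}
(\Delta\Theta)^2\simeq\frac{\Lambda}{N(\rme^\Lambda-1)}+\frac{\sigma^2\Lambda^2}{N^2\sinh^2(\Lambda/2)} .
\label{echo}
\end{equation}
The mean atom number alone then improves on shot noise by the full gain $\mathcal{G}$. Reversing the interaction is the echo idea of \cite{Davis}; equation (\ref{echo}) gives its performance in the double well.

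%% Heisenberg limit

The instability can also be exploited with repulsive interactions throughout, $\chi_{\rm s}=\chi>0$. We start with all atoms in the odd mode, which is the two-mode counterpart of a dark soliton at rest. For every $N$ and $\Lambda>0$, the split state then satisfies
\begin{equation}
1-\frac{2+\ln(1+N/\Lambda)}{\Lambda}\;\le\;\frac{\sqrt F}{N}\;\le\;\frac1\Lambda\ln\Big(2+\frac{\Lambda\rme^{\Lambda}}{N}\Big).
\label{HL}
\end{equation}
The upper bound follows from (\ref{sumrule}), which gives $\rme^{\nu\sqrt F}\le2+\beta_N^2\le2+\nu\rme^\Lambda$.

For the lower bound, note that $O_{Nn}^2$ in (\ref{dist}) is the equal mixture of the distribution $\rho_n\propto\qbin{N}{n}{Q^{-2}}Q^{-n}$ and its mirror image. Hence $\sqrt F=2\langle m^2\rangle_\rho^{1/2}\ge N-2\langle n\rangle_\rho$. Next,
\[
\frac{\rho_{n+1}}{\rho_n}=\frac{Q^{-1}(1-Q^{-2\bar n})}{1-Q^{-2n-2}}\le\frac{Q^{-1}}{1-Q^{-2n-2}} .
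\]
So the ratio of $\rho_n$ to the weights $Q^{-n}/\prod_{r=1}^n(1-Q^{-2r})$, $n\ge0$, decreases with $n$, and $\rho$ has the smaller mean. By Euler's identity, the generating function of these weights is $\prod_{r\ge0}(1-zQ^{-2r-1})^{-1}$. It follows that
\[
\fl \langle n\rangle_\rho\le\sum_{r\ge0}\frac1{\rme^{(2r+1)\nu}-1}
\le\frac1\nu+\frac1{2\nu}\int_\nu^\infty\frac{\rmd x}{\rme^x-1}
\le\frac{2+\ln(1+1/\nu)}{2\nu},
\]
which proves (\ref{HL}).

The two bounds locate a sharp threshold. For $\Lambda=c\ln N$,
\begin{equation}
\lim_{N\to\infty}\sqrt F/N=\max(0,\,1-1/c),
\label{threshold}
\end{equation}
and $\sqrt F/N\to1$ whenever $\Lambda/\ln N\to\infty$. A logarithmic scale of this kind is familiar from semiclassical treatments of the instability \cite{Micheli,Itin}. In contrast, adiabatic following into the state with all atoms in one well or the other \cite{Lee} requires $\Lambda\gg N$, since (\ref{dist}) implies $O_{N1}^2/O_{N0}^2\ge\rme^{-\Lambda/N}$.

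This sensitivity is attained by the parity of the output number \cite{Bollinger,Nolan}. The operator $(-1)^{\hat n_1}$ exchanges the wells and is conserved during both ramps, so that $\langle(-1)^{N-\hat n_1}\rangle=\langle\cos2\Theta J_z\rangle$, with the right side evaluated in the split state. Error propagation gives $\Delta\Theta\to F^{-1/2}$ as $\Theta\to0$ or $\pi$, regardless of phase diffusion. The interferometer thus reaches the Heisenberg limit $\Delta\Theta=1/N$, with prefactor one, for $\Lambda\gg\ln N$.

A finite ramp is enough to prepare the required state. Let all atoms be odd at $K=K_1$, with $\delta=\chi N/K_1<1$, and let $K$ increase. The number $n_0=N/2+J_x$ of even atoms obeys $0\le D\le\kappa(J_y^2+J_z^2)\le\kappa N(n_0+1/2)$. Equation (\ref{energy}) then gives $\sup_s\langle n_0\rangle\le\delta\,(\sup_s\langle n_0\rangle+1/2)$. By time reversal, starting the splitter at $K_1$ instead of infinity costs at most $\delta/(2-2\delta)$ in fidelity. For example, take $K_1=\Lambda\chi N$, $s_0=N^{-3}$ and $\ln N\ll\Lambda\le N$. Then $\sqrt F/N\to1$, and the whole sequence lasts $O(\Lambda\ln N/(\chi N))$.

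%% Validity

All of these results refer to the Hamiltonian (\ref{H}). It describes a double well if $K_1$, $|\chi|N$ and $1/T$ are small compared with the trap frequency. This still allows any value of $\Lambda$, but it excludes the strongly nonlinear traps simulated in \cite{NH}, where the soliton is much narrower than the cloud and higher modes are populated. We have also neglected atom loss and thermal fluctuations. The readout behind (\ref{echo}) tolerates a noisy detector, but we derived it at fixed $\Lambda$. The Heisenberg limit holds in the usual local sense, and our readout for it requires counting with single-atom resolution.

\end{document}
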